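# Increasing vertex connectivity by one with few links, in undirected and directed graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be a $\lambda$-vertex-connected graph on $n$ vertices, and let $L$ be a set of candidate edges, called links, with non-negative costs. We seek a cheapest set of at most $k$ links whose addition makes $G$ $(\lambda+1)$-vertex-connected. This problem was known to be fixed-parameter tractable only when $\lambda$ is bounded or is part of the parameter. Korhonen and Thorup recently asked whether $k$ alone suffices for vertex connectivity augmentation. We answer this question for augmentation by one, and obtain the following results.

1. There is a deterministic $2^{O(k\log k)}n^{O(1)}$ time algorithm for every $\lambda$. It also increases the vertex connectivity or the edge connectivity of a directed graph by one.
2. In polynomial time, all but $O(k^6)$ links can be discarded without changing the optimum.
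3. With no bound on the number of links, a cheapest solution can be found in time that is fixed-parameter in the number of inclusion-minimal and inclusion-maximal mincuts.

The proofs adapt the way the connectivity carcass groups mincuts into bunches and relates the bunches by submodularity. Augmentation by two or more units remains open.

## 1 Introduction

Making a network survive one more failure is a basic task of network design. Let $G=(V,E)$ be a graph or a directed graph on $n$ vertices. For a directed graph, connectivity always means strong connectivity. We study the following problem.

> **Augmentation by one.** We are given a $\lambda$-connected graph $G$, a set $L$ of links with costs $c:L\to\mathbb Q_{\ge0}$, and an integer $k\ge 1$. Find a cheapest $J\subseteq L$ with $|J|\le k$ such that $G+J$ is $(\lambda+1)$-connected, or report that none exists.

The problem has four versions: $G$ and its links are undirected or directed, and connectivity refers to vertices or to edges. The number $\lambda$ is part of the input.

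If every pair of vertices is a link of unit cost, even the vertex versions are solvable in polynomial time [FJ95, Veg11]. With general costs, the problem is NP-hard already for the smallest values of $\lambda$ [FJ81]. It is therefore natural to ask for a fixed-parameter tractable (FPT) algorithm, with running time $f(k)\,n^{O(1)}$.

### 1.1 Overview of the existing algorithms

The undirected edge version is well understood, because all its mincuts are stored in a cactus [DKL76]. Marx and Végh [MV15] showed that it is FPT and has a polynomial kernel. Basavaraju et al. [BFG+14] gave a single-exponential algorithm.

For undirected vertex connectivity, progress has come one value at a time.

- Marx and Végh [MV15] handled target connectivity 2. Koana and Kumabe [KK26a] recently gave a single-exponential algorithm for this target.
- Nutov [Nut24] handled the increase from 2 to 3, and a rooted variant for every $\lambda$.
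- Carmesin and Ramanujan [CR26] handled targets up to 4.

Korhonen and Thorup [KT26] then proved that vertex connectivity augmentation, by any number of units, is FPT in $k$ and the target connectivity together. They left open whether it is FPT in $k$ alone. To our knowledge, this was open even for an increase by one.

For directed graphs, Klinkby, Misra, and Saurabh [KMS21] settled the case $\lambda=0$, which is strong connectivity augmentation. Koana and Kumabe [KK26b] gave a single-exponential algorithm and a polynomial kernel for that case. We know of no FPT algorithm in $k$ alone for general $\lambda$.

### 1.2 Overview of the approach

The number of minimum vertex cuts can be exponential in $\lambda$, and they have no cactus representation. Steiner mincuts pose a similar difficulty, which the connectivity carcass of Dinitz and Vainshtein [DV94] overcomes. It groups the mincuts into *bunches* according to how they split the terminals. Each bunch is a lattice with a least (*tight*) member and a greatest (*loose*) member.

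Baswana and Pandey [BP25] showed that the relations among bunches follow from submodularity of cuts. In particular, a mincut can be moved into another bunch by taking unions and intersections with the tight and loose mincuts of that bunch.

Our problem has no terminals, but a solution with $k$ links guarantees a set of at most $2k$ vertices that meets both sides of every mincut. We use these vertices as terminals. Covering a single bunch by links is then a shortest path problem. The difficulty is that one link may lie on the paths of many bunches, with different neighbours on each path. We remove this difficulty in two steps.

- **Merging.** If some bunch is not covered by a single link of the solution, then two links can be fused into one virtual link without harming *any* bunch. So there is an optimal solution of virtual links in which each bunch is covered by one of them.
- **Exchanging.** In such a solution, the duty of each virtual link is described by four terminals. It can be exchanged for the cheapest virtual link with the same description.

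Only $O(k^4)$ descriptions exist, so we can try all combinations.

Three further ingredients come from earlier work. The treatment of vertex cuts as set pairs is due to Frank and Jordán [FJ95]. Replacing a chain of links by a virtual link is the metric completion that Marx and Végh [MV15] use on trees and cacti. Covering a lattice of cuts by a path is folklore; compare [PQ80]. The two steps above, for families with no tree-like representation, are what is new.

### 1.3 Our Contribution

**1. An FPT algorithm for every connectivity.** Neither the function of $k$ nor the exponent of $n$ depends on $\lambda$.

**Theorem 1.** *All four versions of augmentation by one can be solved deterministically in $(128k^4)^k$ times polynomial time.*

The undirected edge version is included only because the proof is the same. For it, and for some small values of $\lambda$, the algorithms cited above are faster.

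**2. Polynomially many links suffice.**

**Theorem 2.** *In all four versions, we can compute in polynomial time a set $L'\subseteq L$ of at most $64k^6$ links that contains an optimal solution whenever a solution exists.*

**3. A smaller parameter.** Let $q$ be the number of inclusion-minimal mincuts, plus the number of inclusion-maximal ones if $G$ is directed (see Section 3). We have $q\le 2k$ whenever $k$ links suffice, but a cheapest solution may have far more than $q$ links.

**Theorem 3.** *In all four versions, a cheapest augmenting set of links, of any cardinality, can be found in $2^{O(q^3\log q)}$ times polynomial time.*

The question in [KT26] also allows the connectivity to rise by more than one. We do not resolve that case.

### 1.4 Organization of the manuscript

Section 2 presents the notation and the basic lemmas on mincuts. Section 3 constructs the terminals and the bunches. Section 4 proves the merging step, which is the core of the article. Section 5 proves the exchanging step. Section 6 derives the three theorems.

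## 2 Preliminaries

An undirected edge is viewed as two opposite directed edges. In the vertex versions we assume $n\ge\lambda+2$, since otherwise there is no solution. In the edge versions, $G$ may have parallel edges.

**Definition 1 (Mincut).** Let $A$ and $B$ be disjoint non-empty subsets of $V$.

- In the vertex versions, $(A,B)$ is a *mincut* if no edge goes from $A$ to $B$ and $|V\setminus(A\cup B)|=\lambda$.
- In the edge versions, $(A,B)$ is a *mincut* if $A\cup B=V$ and exactly $\lambda$ edges go from $A$ to $B$.

An *arc* is any ordered pair $(u,v)$ of distinct vertices. It *covers* $(A,B)$ if $u\in A$ and $v\in B$. A directed link is an arc, and an undirected link stands for two opposite arcs. The graph $G+J$ is $(\lambda+1)$-connected if and only if the links of $J$ cover every mincut.

It is convenient to encode a mincut as a single set.

**Definition 2 (Points).** Each vertex $v$ has two *points*, $v^+$ and $v^-$. We identify a mincut $(A,B)$ with the set
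$$X=\{v^+ : v\in A\}\ \cup\ \{v^- : v\notin B\}.$$
For an arc $e=(u,v)$, we write $e^+=u^+$ and $e^-=v^-$.

Thus $e$ covers $X$ if and only if $e^+\in X$ and $e^-\notin X$. Since $A\cap B=\emptyset$,
$$v^+\in X\ \Longrightarrow\ v^-\in X. \tag{1}$$

The *mirror* of $X=(A,B)$ is $X^*=(B,A)$, and the mirror of $e=(u,v)$ is $e^*=(v,u)$. The arc $e$ covers $X$ if and only if $e^*$ covers $X^*$. Mirroring reverses inclusion and exchanges union with intersection.

The mirrors of the mincuts of $G$ are the mincuts of the reversed graph. So every statement below has a *dual*, obtained by applying it to the reversed graph. If $G$ is undirected, the mirror of a mincut is again a mincut of $G$.

### 2.1 Submodularity condition

**Definition 3 (Dependent mincuts).** Two mincuts are *dependent* if there are vertices $u,v$ such that both contain $u^+$ and both avoid $v^-$. Equivalently, some arc covers both.

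The following standard lemma is the only structural property of mincuts that we need.

**Lemma 1 (Submodularity).** *If $X$ and $Y$ are dependent mincuts, then $X\cap Y$ and $X\cup Y$ are mincuts.*

*Proof.* Let $X=(A,B)$ and $Y=(A',B')$. Then $X\cap Y$ encodes $(A\cap A',B\cup B')$, and $X\cup Y$ encodes $(A\cup A',B\cap B')$. Each is a pair of disjoint non-empty sets.

In the vertex versions, neither pair has an edge from its first set to its second. So each leaves out at least $\lambda$ vertices. The two numbers add up to $2\lambda$, so both equal $\lambda$.

In the edge versions, each pair has at least $\lambda$ edges from its first set to its second. By submodularity of the cut function, the two numbers add up to at most $2\lambda$. ∎

### 2.2 Tight and loose mincuts

A *lattice* is a non-empty family $\mathcal L$ of mincuts closed under union and intersection. Its least member $N(\mathcal L)$ is its *tight* mincut, and its greatest member $F(\mathcal L)$ is its *loose* mincut. For points $x$ and $y$, we also define the following whenever such members exist.

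- $N(\mathcal L,x)$ is the least member that contains $x$.
- $F(\mathcal L,y)$ is the greatest member that avoids $y$.

For an arc $e$, let $\mathcal X(e)$ be the family of mincuts covered by $e$. By Lemma 1, it is a lattice unless it is empty. The next lemma gives us access to it.

**Lemma 2.** *Given an arc $e$ and points $x,y$, we can decide in polynomial time whether some member of $\mathcal X(e)$ contains $x$ and avoids $y$. Hence, for $\mathcal L=\mathcal X(e)$, the mincuts $N(\mathcal L)$, $F(\mathcal L)$, $N(\mathcal L,x)$, and $F(\mathcal L,y)$ can be computed in polynomial time.*

*Proof.* For the vertex versions, build a network on the points. For each vertex $v$, it has an edge $v^-\to v^+$ of capacity 1 and an edge $v^+\to v^-$ of infinite capacity. For each edge $(u,v)$ of $G$, it has an edge $u^+\to v^-$ of infinite capacity.

The sets of finite outgoing capacity are exactly the encodings of disjoint pairs $(A,B)$ with no edge from $A$ to $B$. The capacity of such a set is $|V\setminus(A\cup B)|$.

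For the edge versions, identify $v^+$ with $v^-$ and use $G$ itself as the network.

In both cases, test whether the minimum cut from $\{e^+,x\}$ to $\{e^-,y\}$ has capacity $\lambda$. Each of the four listed mincuts is determined point by point by such tests. ∎

### 2.3 Covering a lattice by a path

**Definition 4 (Cover graph).** Let $\mathcal L$ be a lattice and $Q$ a set of arcs. The nodes of the directed graph $D(\mathcal L,Q)$ are a source, a sink, and those arcs of $Q$ that cover at least one member of $\mathcal L$. Its edges are:

- source $\to h$, if $h^+\in N(\mathcal L)$;
- $h\to$ sink, if $h^-\notin F(\mathcal L)$;
- $h\to h'$, if every member of $\mathcal L$ that contains $h^-$ also contains $h'^+$.

Edges of the third kind are *inner* edges. A *route* is a simple path from the source to the sink. We write it as the sequence of its arcs.

**Lemma 3.** *The arcs of any route cover every member of $\mathcal L$. Conversely, if $Q$ covers every member of $\mathcal L$, then $D(\mathcal L,Q)$ has a route.*

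*Proof.* Let $h_1,\dots,h_r$ be a route, and let $X\in\mathcal L$. Since $h_1^+\in X$, there is a last index $i$ with $h_i^+\in X$. If $i=r$, then $h_i^-\notin X$ because $X\subseteq F(\mathcal L)$. If $i<r$, then $h_i^-\notin X$ because $h_{i+1}^+\notin X$. So $h_i$ covers $X$.

For the converse, suppose there is no route. Let $U$ be the set of arcs reachable from the source. Each $h\in U$ has $h^-\in F(\mathcal L)$, so
$$X=N(\mathcal L)\cup\bigcup_{h\in U}N(\mathcal L,h^-)$$
is a well-defined member of $\mathcal L$. Let $h'\in Q$ cover $X$. Then $h'$ is a node of the cover graph, and $h'^+$ lies in one of the sets in the union. Hence $h'\in U$. This gives $h'^-\in X$, a contradiction. ∎

## 3 Bunches of mincuts

### 3.1 A small set of terminals

A mincut is *minimal* (likewise *maximal*) if it is so under inclusion of point sets. Recall that $q$ counts the minimal mincuts, and also the maximal ones if $G$ is directed. We assume that a mincut exists, since otherwise no link is needed.

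**Lemma 4.** *In polynomial time, we can compute $q$ and a set $S$ of at most $q$ vertices that meets both $A$ and $B$ for every mincut $(A,B)$. If $k$ links cover all mincuts, then $q\le2k$.*

*Proof.* A minimal mincut equals $N(\mathcal X(e))$ for any arc $e$ that covers it, and every mincut contains a set of this form. So Lemma 2 lets us list the minimal mincuts. Dually, we can list the maximal ones.

Put into $S$ one vertex of $A$ for each minimal mincut $(A,B)$. If $G$ is directed, also put in one vertex of $B$ for each maximal mincut $(A,B)$. If $G$ is undirected, this is unnecessary, since the maximal mincuts are the mirrors of the minimal ones. Every mincut contains a minimal one and is contained in a maximal one, so $S$ has the stated property.

By Lemma 1, an arc covers at most one minimal mincut and at most one maximal mincut. Since $k$ links give $k$ arcs in the directed case and $2k$ arcs in the undirected case, $q\le2k$. ∎

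We fix this set $S$, and let $\hat S=\{s^+,s^- : s\in S\}$.

**Definition 5 (Trace and bunch).** The *trace* of a mincut $X$ is $X\cap\hat S$. The *bunch* $\mathcal B(\tau)$ of a trace $\tau$ is the family of all mincuts with trace $\tau$. Two traces are *dependent* if, for some $s,t\in S$, both contain $s^+$ and both avoid $t^-$.

The following lemma lets us move mincuts between bunches.

**Lemma 5.**

1. *Two mincuts are dependent if and only if their traces are dependent.*
2. *Any two traces $\tau\subseteq\sigma$ are dependent.*
3. *Let $\sigma$ and $\tau$ be dependent, $X\in\mathcal B(\sigma)$, and $Y\in\mathcal B(\tau)$. Then $X\cap Y\in\mathcal B(\sigma\cap\tau)$ and $X\cup Y\in\mathcal B(\sigma\cup\tau)$.*

*Proof.* If $X$ and $Y$ are dependent, then $X\cap Y$ and $X\cup Y$ are mincuts. By Lemma 4, the former contains some $s^+\in\hat S$ and the latter avoids some $t^-\in\hat S$. The converse is immediate, which proves (1).

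For (2), note that $\tau$ contains some $s^+$ and $\sigma$ avoids some $t^-$. Assertion (3) follows from (1) and Lemma 1. ∎

In particular, every bunch is a lattice. We write $N(\tau)$ and $F(\tau)$ for the tight and the loose mincut of $\mathcal B(\tau)$.

### 3.2 Arcs that touch or span a bunch

**Definition 6.** An arc $h$ *touches* a trace $\tau$ if it covers some member of $\mathcal B(\tau)$. It *spans* $\tau$ if it covers all members, that is, if $h^+\in N(\tau)$ and $h^-\notin F(\tau)$.

Two traces touched by the same arc are dependent, by Lemma 5(1). We need three more facts.

**Lemma 6.** *Let $\sigma$ and $\tau$ be traces.*

1. *If $\tau\subseteq\sigma$, the arc $h$ touches $\tau$, and $h^-\notin N(\sigma)$, then $h$ touches $\sigma$.*
2. *If $G$ is undirected, $\tau\subseteq\sigma$, and $h$ touches $\sigma$, then $h^*$ does not touch $\tau$.*
3. *If $\sigma$ and $\tau$ are dependent and $h$ spans $\sigma\cap\tau$ or $\sigma\cup\tau$, then $h$ spans $\sigma$ or $\tau$.*

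*Proof.* For (1), let $h$ cover $Y\in\mathcal B(\tau)$. Then $h$ also covers $Y\cup N(\sigma)$, which belongs to $\mathcal B(\sigma)$.

For (2), suppose $h$ covers $X\in\mathcal B(\sigma)$ and $h^*$ covers $Y\in\mathcal B(\tau)$. Then $h$ covers both $X$ and the mincut $Y^*$. So there is $t\in S$ with $t^-\notin X$ and $t^-\notin Y^*$. The latter means $t^+\in Y$. Hence $t^+\in\tau\subseteq\sigma$, and so $t^+\in X$. This contradicts implication (1) of Section 2.

For (3), suppose $h$ spans $\sigma\cap\tau$. Then it covers both $N(\sigma)\cap N(\tau)$ and $F(\sigma)\cap F(\tau)$. So $h^+$ lies in both tight mincuts, and $h^-$ lies outside one of the two loose mincuts. The case of $\sigma\cup\tau$ is dual. ∎

## 4 Merging two arcs of a cover

Let $\langle e\rangle$ denote $\{e\}$ if $G$ is directed, and $\{e,e^*\}$ if $G$ is undirected. A *cover* is a union $Q$ of sets $\langle e\rangle$ that covers all mincuts. Its arcs need not be links. A cover is *irredundant* if each of its arcs covers a mincut that no other arc of it covers.

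This section proves the following theorem.

**Theorem 4 (Merging).** *Let $Q$ be an irredundant cover, and suppose some trace is spanned by no arc of $Q$. Then there are $f,e\in Q$ with $\langle f\rangle\ne\langle e\rangle$, and an arc $g$ with $g^+=f^+$ and $g^-=e^-$, such that:*

1. *$\mathcal X(g)$ is non-empty, and each of its members is covered by $f$ or $e$;*
2. *replacing $\langle f\rangle\cup\langle e\rangle$ by $\langle g\rangle$ in $Q$ gives a cover.*

We first give an overview. Two consecutive arcs on the route of one bunch cannot always be merged, since other bunches may need them separately. So we discard as many inner edges as possible, in all cover graphs simultaneously, and merge along an edge that survives. If the merged arc missed a mincut $W$, then intersecting $W$ with the bunch that needs this edge would give a bunch with no route.

### 4.1 Choosing the two arcs

Write $D_\tau=D(\mathcal B(\tau),Q)$. For $\Pi\subseteq Q\times Q$, let $D_\tau[\Pi]$ be obtained from $D_\tau$ by deleting the inner edges that are not in $\Pi$. Call $\Pi$ *sufficient* if $D_\tau[\Pi]$ has a route for every trace $\tau$.

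The set $Q\times Q$ is sufficient by Lemma 3. The empty set is not, because a route with no inner edge is a single arc that spans the trace.

Fix an inclusion-minimal sufficient set $\Pi$ and a pair $(f,e)\in\Pi$. By minimality, there is a trace $\sigma$ such that $D_\sigma[\Pi\setminus\{(f,e)\}]$ has no route. Let $U$ be the set of arcs reachable from the source in this graph.

**Lemma 7.**

1. *Both $f$ and $e$ touch $\sigma$, the edge $f\to e$ belongs to $D_\sigma$, and $\langle f\rangle\ne\langle e\rangle$.*
2. *We have $f\in U$ and $e\notin U$.*
3. *We have $e^+\notin N(\sigma)$, and $h^-\in F(\sigma)$ for every $h\in U$.*

*Proof.* Take a route of $D_\sigma[\Pi]$. It must use the edge $f\to e$. So $f$ and $e$ are distinct nodes of $D_\sigma$. In the undirected case, Lemma 6(2) with $\tau=\sigma$ also gives $e\ne f^*$. This proves (1).

The part of the route up to $f$ shows that $f\in U$. The part from $e$ onwards avoids the edge $f\to e$, so $e\in U$ would give a route without that edge. This proves (2).

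Finally, the source has no edge to $e$, and no arc of $U$ has an edge to the sink. This proves (3). ∎

### 4.2 Mincuts missed by the merged arc

Let $R=Q\setminus(\langle f\rangle\cup\langle e\rangle)$ be the rest of the cover. The next lemma is the main step of the proof.

**Lemma 8.** *Let $W$ be a mincut.*

1. *If $e$ covers $W$ and $f^+\notin W$, then some arc of $R$ covers $W$.*
2. *If $f$ covers $W$ and $e^-\in W$, then some arc of $R$ covers $W$.*

*Proof.* We prove (1). The arc $e$ touches both $\sigma$ and the trace of $W$, so these traces are dependent. Let $\tau\subseteq\sigma$ be their intersection. By Lemma 5(3),
$$X\cap W\in\mathcal B(\tau)\quad\text{for every }X\in\mathcal B(\sigma). \tag{2}$$

Since $\Pi$ is sufficient, $D_\tau[\Pi]$ has a route $h_1,\dots,h_r$. Call an arc $h$ *settled* if $h\in U$ or $h^-\in N(\sigma)$. By Lemma 7(3), every settled arc has $h^-\in F(\sigma)$.

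**Claim.** If $h_1^-,\dots,h_{i-1}^-$ all lie in $W$, then $h_i^+\in W$ and $h_i$ is settled.

We use induction on $i$. To show that $h_i$ is settled, we may assume $h_i^-\notin N(\sigma)$. Then $h_i$ is a node of $D_\sigma$ by Lemma 6(1), and we must show that $h_i\in U$.

*Base case.* By (2), we have $h_1^+\in N(\tau)\subseteq N(\sigma)\cap W$. So $h_1^+\in W$, and the source has an edge to $h_1$ in $D_\sigma$.

*Induction step.* Let $i>1$. By induction, $h_{i-1}$ is settled and $h_{i-1}^+\in W$. By assumption, $h_{i-1}^-\in W$.

Let $X\in\mathcal B(\sigma)$ contain $h_{i-1}^-$. Then $X\cap W$ is a member of $\mathcal B(\tau)$ that contains $h_{i-1}^-$. Since $h_{i-1}\to h_i$ is an edge of $D_\tau$, it contains $h_i^+$ as well. Thus
$$X\in\mathcal B(\sigma),\ \ h_{i-1}^-\in X\quad\Longrightarrow\quad h_i^+\in X\cap W. \tag{3}$$
Taking $X=F(\sigma)$ gives $h_i^+\in W$. There are now two cases.

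- Suppose $h_{i-1}^-\in N(\sigma)$. Then (3) gives $h_i^+\in N(\sigma)$, so $h_i\in U$.
- Otherwise $h_{i-1}\in U$. By (3), $h_{i-1}\to h_i$ is an edge of $D_\sigma$, and it belongs to $\Pi$. It is not the edge $f\to e$, because $h_{i-1}^+\in W$ while $f^+\notin W$. So $h_i\in U$.

This proves the claim.

Suppose all of $h_1^-,\dots,h_r^-$ lie in $W$. Then $h_r$ is settled, so (2) gives $h_r^-\in F(\sigma)\cap W\subseteq F(\tau)$. This is impossible, since $h_r$ has an edge to the sink of $D_\tau$.

So there is a first index $i$ with $h_i^-\notin W$. By the claim, $h_i$ is settled and covers $W$. It remains to check that $h_i\in R$.

- We have $h_i\ne f$, since $f^+\notin W$.
- We have $h_i\ne e$, since $e$ is not settled. Indeed, $e\notin U$, and $e^-\notin N(\sigma)$ because $e$ touches $\sigma$.
- In the undirected case, $h_i\notin\{f^*,e^*\}$ by Lemma 6(2), since $h_i$ touches $\tau\subseteq\sigma$.

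This proves (1).

The proof used only that $\Pi$ is sufficient and that $D_\sigma[\Pi\setminus\{(f,e)\}]$ has no route. Mirroring reverses every cover graph and exchanges its source and sink. So both facts hold in the reversed graph, with $(e^*,f^*)$ in place of $(f,e)$. Assertion (1) for the reversed graph is assertion (2). ∎

### 4.3 Proof of the merging theorem

Since $Q$ is irredundant, some mincut $W$ is covered by $e$ and by no other arc of $Q$. Lemma 8(1) gives $f^+\in W$. So there is an arc $g$ with $g^+=f^+$ and $g^-=e^-$, and it covers $W$. Since $f$ does not cover $W$, we also have $f^-\in W$.

**Assertion (1).** Suppose $g$ covers a mincut $X$ that neither $f$ nor $e$ covers. Then $f^-\in X$ and $e^+\notin X$. As $g$ covers both $X$ and $W$, the set $Y=X\cap W$ is a mincut. It satisfies
$$f^+\in Y,\qquad f^-\in Y,\qquad e^+\notin Y.$$

We show that the trace of $Y$ and $\sigma$ are dependent. The arc $e$ touches both $\sigma$ and the trace of $W$. So there is $t\in S$ with $t^-\notin\sigma$ and $t^-\notin W$. Take a member of $\mathcal B(\sigma)$ that is covered by $f$. Both this member and $Y$ contain $f^+$ and avoid $t^-$, so they are dependent.

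We can therefore move $Y$ into the bunch of $\sigma$. By Lemma 5,
$$Z=\bigl(Y\cup N(\sigma)\bigr)\cap F(\sigma)$$
belongs to $\mathcal B(\sigma)$. Lemma 7 gives $f^-\in F(\sigma)$ and $e^+\notin N(\sigma)$. So $Z$ contains $f^-$ and avoids $e^+$. This contradicts the presence of the edge $f\to e$ in $D_\sigma$.

**Assertion (2).** Let $X$ be a mincut that no arc of $R$ covers. If $e$ or $f$ covers $X$, then Lemma 8 gives $f^+\in X$ and $e^-\notin X$. So $g$ covers $X$.

Otherwise $G$ is undirected, and $e^*$ or $f^*$ covers $X$. Since $R$ is closed under mirroring, the previous case applies to $X^*$. So $g$ covers $X^*$, and $g^*$ covers $X$.

This completes the proof of Theorem 4. ∎

## 5 A canonical optimal solution

### 5.1 Virtual links and plans

An arc that is not a link can be simulated by a set of links.

**Definition 7 (Virtual link).** Let $e$ be an arc with $\mathcal X(e)\neq\emptyset$, and let $1\le j\le k$. We denote by $K_j(e)$ a cheapest set of at most $j$ links that covers every member of $\mathcal X(e)$, and by $c_j(e)$ its cost. If there is no such set, then $c_j(e)=\infty$.

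In the undirected case, $K_j(e)$ covers $\mathcal X(e^*)$ as well, and $c_j(e)=c_j(e^*)$.

**Lemma 9.** *The set $K_j(e)$ can be computed in polynomial time.*

*Proof.* Let $\mathcal L=\mathcal X(e)$. Using Lemma 2, build the cover graph of $\mathcal L$ on the arcs of all links. Give each node the cost of its link. By dynamic programming, find a cheapest route with at most $j$ arcs. By Lemma 3, its links cover $\mathcal L$.

Conversely, let $K$ be a set of at most $j$ links that covers $\mathcal L$. By Lemma 3, there is a route on the arcs of $K$. Take one with the fewest arcs. It suffices to show that this route uses no undirected link in both directions, since then it has at most $j$ arcs and costs at most $c(K)$.

Suppose $h=(u,v)$ appears on it before $h^*=(v,u)$. We use implication (1) of Section 2.

- If $h$ is the first arc, then $u^-\in N(\mathcal L)$, so $h^*$ covers no member of $\mathcal L$.
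- If $h^*$ is the last arc, then $u^+\notin F(\mathcal L)$, so $h$ covers no member of $\mathcal L$.

Both are impossible for nodes of the cover graph. So $h$ has a predecessor $p$, and $h^*$ has a successor $p'$. Every member of $\mathcal L$ that contains $p^-$ contains $u^+$, hence $u^-$, and hence $p'^+$. So $p\to p'$ is an edge, which gives a shorter route. ∎

**Definition 8 (Plan).** A *plan* is a list of *entries* $(e_1,j_1),\dots,(e_r,j_r)$ such that each $c_{j_i}(e_i)$ is finite, $\sum_i j_i\le k$, and $\bigcup_i\langle e_i\rangle$ is a cover. The *cost* of the plan is $\sum_i c_{j_i}(e_i)$.

Every plan gives the solution $\bigcup_i K_{j_i}(e_i)$, of no greater cost. Every solution gives a plan of no greater cost, with an entry $(e,1)$ for each of its links that covers some mincut. Hence cheapest plans give optimal solutions.

Call a plan *lean* if it is a cheapest plan and has the fewest entries among all cheapest plans. Theorem 4 has the following consequence.

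**Lemma 10.** *In a lean plan, every trace is spanned by an arc of $Q=\bigcup_i\langle e_i\rangle$.*

*Proof.* No entry can be dropped, and no mincut is covered by both an arc and its mirror. Hence the sets $\langle e_i\rangle$ are distinct, and $Q$ is irredundant.

Suppose some trace is not spanned. Take $f$, $e$, and $g$ from Theorem 4. After mirroring entries if necessary, the plan has entries $(f,j)$ and $(e,j')$. By Theorem 4(1), the set $K_j(f)\cup K_{j'}(e)$ covers $\mathcal X(g)$. Therefore
$$c_{j+j'}(g)\le c_j(f)+c_{j'}(e).$$
By Theorem 4(2), we can replace the two entries by $(g,j+j')$. This gives a cheapest plan with fewer entries, a contradiction. ∎

### 5.2 Describing an entry by four terminals

**Definition 9 (Key).** Let $s,t\in S$ be distinct, let $x,y\in\hat S$, and let $\mathcal L=\mathcal X((s,t))$. The tuple $\kappa=(s,t,x,y)$ is a *key* if the mincuts
$$N_\kappa=N(\mathcal L,x)\qquad\text{and}\qquad F_\kappa=F(\mathcal L,y)$$
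exist and satisfy $N_\kappa\subseteq F_\kappa$. An arc $h$ *fits* $\kappa$ if $h^+\in N_\kappa$ and $h^-\notin F_\kappa$.

There are at most $4q^4$ keys. A trace is *private* to an arc $e$ of a cover if $e$ is the only arc of the cover that spans it. The next lemma shows that one key captures all private traces of an arc.

**Lemma 11.** *Let $(e,j)$ be an entry of a lean plan. Then $e$ has a private trace. Moreover, there is a key $\kappa$ such that $e$ fits $\kappa$, and every arc that fits $\kappa$ spans every private trace of $e$.*

*Proof.* Let $\mathcal P$ be the set of private traces of $e$. In the undirected case, no trace is spanned by both $e$ and $e^*$, and the private traces of $e^*$ are the mirrors of those of $e$. So if $\mathcal P$ were empty, Lemma 10 would allow us to drop the entry. Hence $\mathcal P\ne\emptyset$.

Let $\sigma,\tau\in\mathcal P$. They are dependent, since $e$ touches both. The trace $\sigma\cap\tau$ is spanned by some arc of the cover, by Lemma 10. By Lemma 6(3), any such arc spans $\sigma$ or $\tau$, and so it is $e$. Thus $\sigma\cap\tau\in\mathcal P$, and likewise $\sigma\cup\tau\in\mathcal P$. So $\mathcal P$ has a least member $\alpha$ and a greatest member $\beta$.

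Choose $s,t\in S$ with $s^+\in\alpha$ and $t^-\notin\beta$. The lattice $\mathcal L=\mathcal X((s,t))$ contains $\mathcal B(\tau)$ for every $\tau\in\mathcal P$.

For each $x\in\alpha$, the mincut $N(\mathcal L,x)$ exists and is contained in $N(\alpha)$. The union of these mincuts is a member of $\mathcal L$ with trace $\alpha$. Hence
$$N(\alpha)=\bigcup_{x\in\alpha}N(\mathcal L,x).$$
Since $e^+\in N(\alpha)$, there is $x\in\alpha$ with $e^+\in N(\mathcal L,x)$. Dually, there is $y\in\hat S\setminus\beta$ with $e^-\notin F(\mathcal L,y)$.

Every $\tau\in\mathcal P$ contains $x$ and avoids $y$. Therefore
$$N(\mathcal L,x)\subseteq N(\tau)\subseteq F(\tau)\subseteq F(\mathcal L,y).$$
So $\kappa=(s,t,x,y)$ is a key, $e$ fits it, and every arc that fits it spans $\tau$. ∎

For each key $\kappa$ and each $j\le k$, fix an arc $e_{\kappa,j}$ that minimizes $c_j$ among the arcs that fit $\kappa$. If this minimum is finite, we call $(e_{\kappa,j},j)$ a *canonical* entry. By Lemmas 2 and 9, all canonical entries can be computed in polynomial time.

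**Theorem 5 (Exchanging).** *If a solution exists, then some lean plan consists of canonical entries only.*

*Proof.* Take a lean plan with as many canonical entries as possible. Suppose an entry $(e,j)$ is not canonical. Let $\kappa$ be its key from Lemma 11, and replace the entry by $(e_{\kappa,j},j)$. The cost does not increase, since $e$ fits $\kappa$.

Every trace is still spanned. The private traces of $e$ are spanned by $e_{\kappa,j}$. In the undirected case, those of $e^*$ are spanned by $e_{\kappa,j}^*$. Every other trace is spanned by an arc of another entry.

So we obtain a lean plan with more canonical entries, a contradiction. ∎

## 6 The algorithms

We may assume $k\le|L|$. For Theorems 1 and 2, we first apply Lemma 4. If $q>2k$, there is no solution. Otherwise there are at most $64k^4$ keys, and we compute all canonical entries together with their link sets.

### 6.1 Finding an optimal solution

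*Proof of Theorem 1.* Enumerate all lists of canonical entries $(e_{\kappa_1,j_1},j_1),\dots,(e_{\kappa_r,j_r},j_r)$ with $\sum_i j_i\le k$. There are $2^k$ choices for the sequence $(j_1,\dots,j_r)$. For each of them, there are at most $(64k^4)^k$ choices for the keys.

For each list, form $J=\bigcup_iK_{j_i}(e_{\kappa_i,j_i})$, and test in polynomial time whether $G+J$ is $(\lambda+1)$-connected. Return the cheapest set that passes the test. Every such set has at most $k$ links. By Theorem 5, one of them is optimal whenever a solution exists. ∎

### 6.2 Discarding links

*Proof of Theorem 2.* Let $L'$ be the union of the sets $K_j(e_{\kappa,j})$ over all canonical entries. Then
$$|L'|\le 64k^4\,(1+2+\dots+k)\le64k^6 .$$
By Theorem 5, $L'$ contains an optimal solution whenever a solution exists. ∎

### 6.3 Solutions with any number of links

*Proof of Theorem 3.* Remove the numbers $j$ and the budget $k$ from Definitions 7 and 8. A virtual link is now a cheapest set of links, of any size, that covers $\mathcal X(e)$. All proofs of Section 5 remain valid, and each key has at most one canonical entry. We show that a lean plan has at most $2q^3$ entries.

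Let $Q$ be the cover of a lean plan. Fix $s,t\in S$, and consider the traces that contain $s^+$ and avoid $t^-$. We select arcs of $Q$ one at a time until all these traces are spanned.

At any stage, the traces among them that no selected arc spans are closed under intersection, by Lemma 6(3). So they have a least member, unless there are none. By Lemma 10, some arc of $Q$ spans this least member, and we select it.

The least member grows strictly at every step, and it is a subset of $\hat S$. So at most $2q$ arcs are selected. Every arc with a private trace that contains $s^+$ and avoids $t^-$ must be among them.

By Lemma 11, every entry has a private trace, and every trace arises for some pair $(s,t)$. Hence there are at most $2q^3$ entries.

It therefore suffices to try all sets of at most $2q^3$ canonical entries. There are at most $(4q^4+1)^{2q^3}$ such sets. ∎

**Remark.** The graph $G$ enters the proofs only through Lemmas 1 and 2. So the three theorems hold for covering by directed links any family of set pairs that satisfies Lemma 1 and supports the test of Lemma 2. They hold for undirected links if the family is also closed under mirroring.

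## 7 Conclusion

We have shown that increasing the vertex connectivity of a graph or a directed graph by one is FPT in the number of links, for arbitrary costs and arbitrary connectivity. The same holds for directed edge connectivity. The proof needs no representation of all mincuts. It only compares bunches through their tight and loose mincuts.

Two questions remain. The first is the rest of the question in [KT26]. When the connectivity must rise by two or more, a bunch has to be covered by a flow instead of a single route, and Theorem 4 no longer applies. The second is whether the running time can be reduced to $2^{O(k)}n^{O(1)}$ for every $\lambda$.
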